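# A short proof of the 4n threshold for symmetric rendezvous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dani, Hayes, Moore and Russell proved that two players who follow the same randomized strategy on $n$ unlabeled locations can meet with probability $1-o(1)$ in $4n$ steps, but not in $(4-\delta)n$ steps. We give a short, self-contained proof. The earlier lower bound rests on an asymptotic formula for permanents and a coupling. We replace both by one counting step, which swaps two values of a permutation. The lower bound on the failure probability also improves from order $\delta^4$ to order $\delta^3$. Finally, we reprove their theorem that Anderson–Weber strategies are asymptotically optimal for deadlines $T\le n$, with one polynomial identity in place of submodular minimization.

## 1. Introduction

### The problem

Two players privately label $n\ge2$ locations by $[n]=\{1,\dots,n\}$. The location that the first player calls $i$ is called $\pi(i)$ by the second, where $\pi$ is a uniformly random permutation.

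A *schedule* is a sequence of labels $x=(x_0,x_1,\dots)$. A *symmetric strategy* is a distribution on schedules. The players draw schedules $x$ and $y$ from it, independently of each other and of $\pi$. They meet at step $t$ if $\pi(x_t)=y_t$.

Write $\operatorname{fail}(T)$ for the probability that they do not meet in the first $T$ steps $0,\dots,T-1$, where $T\ge1$. Put $a_+=\max(a,0)$. All constants in $O(\cdot)$ are absolute.

### Previous results

Anderson and Weber [1] introduced the strategy in which each player, round after round, flips a biased coin and either waits at one location or tours the locations. The main theorem of Dani, Hayes, Moore and Russell [4, Theorems 1 and 2] is a phase transition at $T=4n$:

- some symmetric strategy has $\operatorname{fail}(4n)=O(1/\log n)$;
- for $T=(4-\delta)n$, every symmetric strategy has $\operatorname{fail}(T)\ge e^{\delta/2-4}\,\delta^4/4096-o(1)$.

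They also proved that, for $T\le n$, a strategy of Anderson–Weber type minimizes $\operatorname{fail}(T)$ up to $o(1)$ [4, Theorem 3].

The technical core of their lower bounds is an estimate for the probability that two fixed schedules do not meet [4, Lemmas 2 and 3]. Its proof has three stages:

1. Estimate the permanent of a 0–1 matrix with sparse zeros, using Bonferroni's inequalities.
2. Expose the partners of all frequently used labels, and couple them to independent samples.
3. Control the random matrix that remains after the exposure, and apply the permanent estimate to it.

The only other proof of this estimate that I know is the recent one of Du [5, Lemmas 2.1 and 2.2], which has the same three stages. Bonamy, Pilipczuk and Sereni [2] use moments to obtain a constant failure probability at $T=n$.

The expected meeting time is a different objective. For it, the Anderson–Weber strategy was recently shown not to be asymptotically optimal [3, 5].

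### Results

**Theorem 1 (the threshold).**

**(a)** For every $n\ge2$, some symmetric strategy has $\operatorname{fail}(4n)\le 3/\lfloor\log_2 n\rfloor$.

**(b)** If $0<\delta<4$ and $T\le(4-\delta)n$, then every symmetric strategy has
$$\operatorname{fail}(T)\ \ge\ \frac{e^{\delta-4}\,\delta^3}{2048}-O(n^{-1/3}).$$

The main term in (b) exceeds that of [4] by the factor $2e^{\delta/2}/\delta>1$. So Theorem 1 contains their phase transition at full strength.

**Theorem 2 (short deadlines).** Let $T\le n$ and $u=T/n$, and put
$$F(p)=(1-p)^2+2p(1-p)(1-u)+p^2e^{-u}.$$
Every symmetric strategy has $\operatorname{fail}(T)\ge\min_{0\le p\le1}F(p)-O(n^{-1/3})$. The strategy of Anderson–Weber type that tours $1,\dots,n$ with probability $p$, and otherwise waits at one label, has $\operatorname{fail}(T)=F(p)+O(1/n)$.

### What is new

The main contribution is the proof.

- All three stages above disappear. We forbid the pairs $(x_t,y_t)$ one at a time and bound the cost of each by a swap. In the right order, the costs telescope. This gives an explicit inequality for finite $n$. The earlier argument gives a two-sided estimate, but only the lower bound is needed.
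- The strategy in (a) is a direct out-and-back rule that fits in $4n$ steps for every $n$. The code in [4] is built for powers of two, and then padded to length $4n+o(n)$ for other $n$.
- In Theorem 2, identity (4) replaces the eight propositions of [4] on submodularity and Lovász extensions.

Several ideas are kept from [4]: the distinction between waiting and wandering, the grouping of schedules by their number of waiting steps, and the use of $p(1-p)\le1/4$ with Jensen's inequality. The out-and-back rule is a variant of their pairing of times with complementary binary digits. The swap is an instance of the standard switching method; see [6, 7] for related uses. No result from these papers is used below.

## 2. Meeting in 4n steps

*Proof of Theorem 1(a).* Let $s=\lfloor\log_2n\rfloor$. Each player calls one fixed label *home* and picks $L$ uniformly from $\{1,2,4,\dots,2^{s-1}\}$. She splits her $n$ labels into $\lfloor n/L\rfloor$ blocks of size $L$, with fewer than $L$ labels left over. She spends $4L$ steps on each block in turn:

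> Visit the block in order, visit it again in reverse order, then stay home for $2L$ steps.

This takes at most $4n$ steps, and afterwards she stays home. With dots for the stays at home, the schedules begin as follows.

```
L = 1:   1 1 . . 2 2 . . 3 3 . . 4 4 . .
L = 2:   1 2 2 1 . . . . 3 4 4 3 . . . .
L = 4:   1 2 3 4 4 3 2 1 . . . . . . . .
```

She is home whenever $(t\bmod 4L)\ge2L$. She visits each label in a block at two times $t=4Lr+i$ and $t'=4Lr+2L-1-i$, so $t+t'\equiv-1\pmod{2L}$.

Suppose the other player picked $L'<L$. Then $4L'$ divides $2L$, so the residues of $t$ and $t'$ modulo $4L'$ sum to $4L'-1$. One of them is at least $2L'$, and at that time he is home. Hence they meet unless his home is one of her leftover locations, which has probability less than $L/n$.

The players pick the same value with probability $1/s$. Therefore
$$\operatorname{fail}(4n)\ \le\ \frac1s+\frac{\mathbb E[L+L']}{n}\ =\ \frac1s+\frac{2(2^s-1)}{sn}\ \le\ \frac3s.\qquad\blacksquare$$

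## 3. Two fixed schedules

View $[n]\times[n]$ as a board with rows and columns. A permutation $\pi$ *avoids* a set $Z$ of cells if $(i,\pi(i))\notin Z$ for all $i$. Let $N(Z)$ be the number of permutations that avoid $Z$.

**Lemma 3 (one more cell).** Suppose the cell $(i,j)\notin Z$ shares a row or column with at most $D<n$ cells of $Z$. Then
$$N\bigl(Z\cup\{(i,j)\}\bigr)\ \ge\ \Bigl(1-\frac1{n-D}\Bigr)N(Z).$$

*Proof.* The permutations lost are those that avoid $Z$ and have $\pi(i)=j$. Take such a $\pi$ and any $r\in[n]$, possibly $r=i$, and swap the values $\pi(i)$ and $\pi(r)$. The result $\pi'$ avoids $Z$ unless $(i,\pi(r))\in Z$ or $(r,j)\in Z$. So at least $n-D$ choices of $r$ give a permutation that avoids $Z$.

From $\pi'$ we can recover $r$, as the preimage of $j$, and then $\pi$. Hence at most $N(Z)/(n-D)$ permutations are lost. $\blacksquare$

Fix $T\le4n$, and put
$$K=T^{2/3},\qquad m=n-2K.$$
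We assume $m>1$. This excludes only finitely many $n$, for which the $O(\cdot)$ terms make our lower bounds trivial.

Call a label *frequent* in a schedule if it occurs more than $K$ times in the first $T$ steps, and *rare* otherwise. A schedule has at most $T/K=T^{1/3}$ frequent labels. It *waits* at step $t$ if its label at that step is frequent, and *wanders* otherwise. These notions depend on that schedule alone.

For two schedules $x,y$, count among the first $T$ steps:

- the number $b$ at which $x$ waits and $y$ wanders;
- the number $c$ at which $x$ wanders and $y$ waits;
- the number $d$ at which both wander.

**Lemma 4.** For fixed $x$ and $y$, the probability of no meeting in the first $T$ steps is at least
$$\Bigl(1-\frac1m\Bigr)^{d+K}\Bigl(1-\frac bm\Bigr)_+\Bigl(1-\frac cm\Bigr)_+.\tag{1}$$

*Proof.* We may assume $b,c<m$. The probability is $N(Z)/n!$, where $Z=\{(x_t,y_t):t<T\}$. Call rows frequent or rare according to $x$, and columns according to $y$. Split $Z$ into three parts:

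- $Z_0$: the cells whose row and column are both rare or both frequent;
- $Z_1$: the cells with a frequent row and a rare column;
- $Z_2$: the cells with a rare row and a frequent column.

At most $(T^{1/3})^2=K$ cells have a frequent row and a frequent column. Thus $|Z_0|\le d+K$, $|Z_1|\le b$ and $|Z_2|\le c$.

Every row or column contains at most $K$ cells of $Z_0$. For a rare one this holds by definition, and a frequent one contains at most $T^{1/3}\le K$. Also, no cell of $Z_1$ shares a row or column with a cell of $Z_2$.

Start from $N(\varnothing)=n!$ and add the cells one at a time: first $Z_0$, then $Z_1$, then $Z_2$. For a cell of $Z_0$, Lemma 3 applies with $D=2K$ and gives the factor $1-1/m$. For the $\ell$-th cell of $Z_1$, it applies with $D=2K+\ell-1$. These factors telescope:
$$\prod_{\ell=1}^{|Z_1|}\frac{m-\ell}{m-\ell+1}\ =\ 1-\frac{|Z_1|}{m}\ \ge\ 1-\frac bm.$$
In the same way, the cells of $Z_2$ contribute at least $1-c/m$. $\blacksquare$

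Since $K=O(n^{2/3})$ and $b,c,d\le4n$, the three factors in (1) are within $O(n^{-1/3})$ of $e^{-d/n}$, $(1-b/n)_+$ and $(1-c/n)_+$ respectively. All these numbers lie in $[0,1]$. Averaging over $x$ and $y$, we find that every symmetric strategy satisfies
$$\operatorname{fail}(T)\ \ge\ \mathbb E f-O(n^{-1/3}),\qquad\text{where}\quad f=e^{-d/n}\Bigl(1-\frac bn\Bigr)_+\Bigl(1-\frac cn\Bigr)_+.\tag{2}$$

## 4. Failure below 4n steps

*Proof of Theorem 1(b).* Let $k=\lfloor32/\delta\rfloor$. Then $k\ge 32/\delta-1\ge8(4-\delta)/\delta$, so $T/k\le\delta n/8$.

Partition $[0,T]$ into $k$ intervals of length $T/k$. The *type* of a schedule is the interval that contains its number of waiting steps. If the types have probabilities $q_1,\dots,q_k$, then the two players have the same type with probability
$$\sum_i q_i^2\ \ge\ \frac1k\ \ge\ \frac{\delta}{32}.$$

Condition on both players having one given type, of positive probability. Their schedules are still independent and identically distributed. If $p_t$ is the conditional probability of waiting at step $t$, then
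$$\mathbb E\,b=\sum_{t<T}p_t(1-p_t)\le \frac T4.$$
Also, $b-c$ is the difference between the players' numbers of waiting steps, so $|b-c|\le T/k$. Hence $M=\max(b,c)$ satisfies
$$\mathbb E M\ \le\ \frac T4+\frac Tk\ \le\ \Bigl(1-\frac\delta8\Bigr)n.$$
Since $d\le T$, we have $f\ge e^{\delta-4}(1-M/n)_+^2$. The right side is convex and nonincreasing in $M$. By Jensen's inequality, the conditional mean of $f$ is at least $e^{\delta-4}(\delta/8)^2$.

When the types differ, we use $f\ge0$. So, unconditionally,
$$\mathbb E f\ \ge\ \frac{\delta}{32}\cdot e^{\delta-4}\Bigl(\frac\delta8\Bigr)^2=\frac{e^{\delta-4}\,\delta^3}{2048},$$
and (2) finishes the proof. $\blacksquare$

This completes the proof of the main theorem.

## 5. Deadlines of at most n steps

*Proof of Theorem 2.* **Lower bound.** Put $\beta=b/n$, $\gamma=c/n$ and $z=d/n$. These lie in $[0,u]\subseteq[0,1]$. The function
$$v\ \mapsto\ \frac{e^{-v}-1+v}{v^2}=\int_0^1(1-r)e^{-vr}\,dr$$
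is decreasing and at most $1/2$ for $v>0$. Let $\nu$ be its value at $u$. Then
$$e^{-z}\ge1-z+\nu z^2.\tag{3}$$
Comparing the coefficients of $1$, $\beta+\gamma$ and $\beta\gamma$ verifies the identity
$$\begin{aligned}(1-\beta)(1-\gamma)(1-z+\nu z^2)={}&1-(\beta+\gamma+z)+\nu(\beta+z)(\gamma+z)\\&+(1-\nu-\nu z)\bigl[(\beta+\gamma)z+\beta\gamma(1-z)\bigr].\end{aligned}\tag{4}$$
The term on the second line is nonnegative, because $\nu\le1/2$ and $z\le1$.

Let $X$ and $Y$ be the sets of steps $t<T$ at which $x$ and $y$ wander. Then $|X|=c+d$, $|Y|=b+d$ and $|X\cup Y|=b+c+d$. So (3) and (4) give
$$f\ \ge\ 1-\frac{|X\cup Y|}{n}+\nu\,\frac{|X|\,|Y|}{n^2}.$$
Let $w_t=\Pr(t\in X)$, and let $p$ be the average of $w_0,\dots,w_{T-1}$. By independence and concavity,
$$\mathbb E\bigl[|X|\,|Y|\bigr]=(pT)^2,\qquad \mathbb E|X\cup Y|=\sum_{t<T}(2w_t-w_t^2)\le T(2p-p^2).$$
Therefore
$$\mathbb Ef\ \ge\ 1-u(2p-p^2)+(e^{-u}-1+u)p^2\ =\ F(p),$$
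and (2) gives the lower bound.

**The Anderson–Weber strategy.** If both players wait, they fail with probability $1-1/n$. If exactly one tours, they fail with probability $1-u$.

If both tour, they fail when $\pi$ fixes none of $1,\dots,T$. This is the classical matching problem. By inclusion–exclusion, the probability is $\sum_{j\ge0}(-1)^ja_j/j!$, where $a_j=\prod_{i=0}^{j-1}\frac{T-i}{n-i}$ for $j\le T$ and $a_j=0$ for $j>T$.

The factor with index $i$ lies in $[u-i/n,\,u]$, so $|a_j-u^j|\le j^2/n$ for $j\le T$. The same bound holds for $j>T$, since then $u^j\le T/n$. As $\sum_j j^2/j!$ converges, the probability is $e^{-u}+O(1/n)$.

Weighting the three cases gives $\operatorname{fail}(T)=F(p)+O(1/n)$. $\blacksquare$
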